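\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Spectral stability of Floquet solitons on infinite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Kerr lattices with periodically modulated couplings, whose solitons
have been observed in experiments and found to be stable in computations on
small lattices. We prove their spectral stability on the infinite lattice,
without averaging over the drive. For any periodic drive in any dimension, with
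period $T$ and a linear Floquet band of angular width $2\beta$, there is an
exponentially localized, spectrally stable soliton of each power between an
excitation threshold and $(\pi-2\beta)/T$. Since energy is not conserved, the
proof uses a maximum principle for the phase gained over one period. We then
treat the anomalous Floquet square lattice with step couplings, where the
fundamental soliton has a closed form. It is spectrally stable for every phase
shift $0<\theta\le\pi$, including $\theta=\pi$, where two bands of continuous
spectrum of opposite Krein signature coincide. It is unstable at
$\theta=6\pi/5$. Finally, in-phase and out-of-phase adjacent pairs are both
stable at low power, in contrast with the undriven lattice.
\end{abstract}

\maketitle

\section{Introduction}

A periodic modulation of the couplings of a lattice can produce topological
phases with no static counterpart~\cite{Rudner}. With a Kerr nonlinearity,
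driven topological lattices carry Floquet solitons, which are localized states
that recur after each period up to a phase shift~\cite{Lumer}. They have been
observed in square~\cite{MR} and honeycomb~\cite{MR2} waveguide arrays.

The closest study to ours is that of Parker, Cuevas-Maraver, Kevrekidis and
Aceves~\cite{Parker}, who computed the solitons of the square lattice and their
Floquet multipliers. They found the fundamental soliton to be stable for the
phase shifts $\pi$ and $\pi/2$ near the flat-band coupling. At phase shift $\pi$
they also saw weak instabilities from colliding bands of continuous spectrum,
which they expected to vanish on the infinite lattice (cf.~\cite{Marin}). Their
evidence is numerical. Analytical work on driven lattices has mostly used
envelope equations~\cite{Ablowitz} or averaged equations~\cite{CHL}. Recently,
Chaurasia and Mukherjee~\cite{CM} used Jensen's solution of the nonlinear
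coupler~\cite{Jensen} to find the power at which an edge soliton occupies at most
two waveguides. We know of no proof of stability for the bulk solitons of the
full driven equation. For static lattices such proofs rest on minimizing the
energy at fixed power~\cite{Weinstein}, and here the energy is not conserved.

Our main result, Theorem~\ref{t:main}, removes this obstacle. It gives
spectrally stable solitons of prescribed power for a general drive, and it
allows a nonlinear phase of order one per period. In particular, it applies to
the smooth couplings of~\cite{Parker} on an explicit interval of powers. It does
not reach the phase shift $\pi$, so we treat that case separately for step
couplings. There the eigenvalue problem reduces to one scalar equation, and we
show that the band collision causes no instability (Theorem~\ref{t:exact}).

Several tools are borrowed. The existence step is the dual action
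method~\cite{Ekeland,AlamaLi}; see~\cite{Pankov} for gap solitons of static
lattices. Lemma~\ref{l:arc} is a Floquet version of Keller's bound on an
eigenvalue by a norm of the potential~\cite{Keller}. That a dual action principle
can select elliptic orbits is known for convex symmetric Hamiltonians in finite
dimensions~\cite{DDE}. We also use Krein signatures~\cite{Ekeland} and the
first-return function of a unitary operator~\cite{GVWW}.

Section~\ref{s:model} sets up the model. Section~\ref{s:ground} treats general
drives, and Section~\ref{s:exact} the fundamental breather for step couplings.
Section~\ref{s:two} concerns two-site breathers, and Section~\ref{s:end} lists
what remains open. No simulations are used. The decimals in the proofs come from
elementary functions and the series of the complete elliptic integrals.

\section{Mathematical model}\label{s:model}

We study
\begin{equation}\label{e:model}
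i\phi'=H(z)\phi-|\phi|^2\phi ,\qquad \phi(z)\in\ell^2(\Z^d).
\end{equation}
The coupling $H(z)$ is self-adjoint, bounded, piecewise continuous and
$T$-periodic. It has a fixed finite range and commutes with the translations of
a sublattice of finite index. We write $U(z)$ for the linear propagator and
$U=U(T)$. Inner products are antilinear in the first entry. The power
$P=\|\phi(z)\|^2$ is conserved.

The square lattice of~\cite{MR,Parker} has $H(z)=C\sum_{j=1}^4J_j(z)A_j$. Here
$A_j$ exchanges each even site with its eastern, southern, western or northern
neighbor, for $j=1,2,3,4$ respectively. For \emph{step couplings}, $J_j$ is the
indicator function of the $j$th quarter of each period. For \emph{smooth
couplings} of steepness $\kappa$,
\begin{equation}\label{e:smooth}
J_j(z)=\sum_{n\in\Z}J\big(z-(j-1)T/4-nT\big),\qquad
J(z)=\tfrac12\big[\tanh\kappa z-\tanh\kappa(z-T/4)\big].
\end{equation}

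A \emph{breather}, or Floquet soliton, with phase shift $\theta$ is a nonzero
solution with $\phi(z+T)=e^{i\theta}\phi(z)$. Put $\phi_0=\phi(0)$. The monodromy
operator is the real-linear map $M:v(0)\mapsto e^{-i\theta}v(T)$, where $v$
solves the linearized equation. It preserves the symplectic form
$\im\av{\cdot,\cdot}$ and the functional $\re\av{\phi_0,\cdot}$, and it fixes
$i\phi_0$. The breather is \emph{spectrally stable} if the complexification of
$M$ has its spectrum on the unit circle. This spectrum is invariant under
$\lambda\mapsto1/\lambda$, and $M-e^{-i\theta}U$ is compact. It is therefore
enough to exclude eigenvalues with $|\lambda|>1$.

\section{Ground-state breathers for a general drive}\label{s:ground}

\subsection{Existence}

Let $\|\cdot\|_p$ and $(\cdot,\cdot)$ be the $L^p$ norm and the pairing on
$[0,T]\times\Z^d$. If $e^{i\theta}\notin\spec U$, the problem $-iu'+Hu=g$,
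$u(T)=e^{i\theta}u(0)$, has the unique solution $u=G_\theta g$. The symmetric
operator $G_\theta$ has the kernel
\begin{equation}\label{e:green}
U(z)\Big[\Gamma_\theta+\frac i2\sgn(z-z')\Big]U(z')^*,\qquad
\Gamma_\theta=\frac i2\,(e^{i\theta}+U)(e^{i\theta}-U)^{-1}.
\end{equation}
A spectral value $e^{i\alpha}$ of $U$ corresponds to the value
$\frac12\cot\frac{\theta-\alpha}2$ of $\Gamma_\theta$, and to the values
$(\theta-\alpha+2\pi n)/T$, $n\in\Z$, of $G_\theta^{-1}$ on $L^2$. In particular
$G_\theta$ has positive spectrum as well as negative. It maps $L^1(\ell^2)$ to
$C(\ell^2)$, hence $L^{4/3}$ to $L^4$. Thus
\[
\mathcal S(\theta)=\sup_{\|g\|_{4/3}=1}(g,G_\theta g),\qquad
D(\theta)=\frac1{2\mathcal S(\theta)^2}
\]
are finite, positive and continuous in $\theta$.

\begin{lemma}\label{l:exist}
For every $\theta$ with $e^{i\theta}\notin\spec U$ there is an exponentially
localized breather with phase shift $\theta$ and
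$\frac12\|\phi\|_4^4=D(\theta)$. We call it a ground state. Its power $P_\theta$
satisfies
\begin{equation}\label{e:upper}
D(\theta')\le D(\theta)+P_\theta(\theta'-\theta)+O\big((\theta'-\theta)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By Ekeland's variational principle there is a maximizing sequence $g_n$ such
that $u_n=G_\theta g_n$ obeys $u_n-\mathcal S|g_n|^{-2/3}g_n\to0$ in $L^4$. The
$u_n$ are bounded and equicontinuous in $C(\ell^2)$, and
$\|u_n\|_4\to\mathcal S$. Hence $\sup|u_n|$ stays away from zero. After
translations and passage to a subsequence, $g_n\rightharpoonup g$, and
$u_n\to u=G_\theta g\ne0$ uniformly at each site. Then $g_n\to g$ in $L^{4/3}$
at each site, so $u=\mathcal S|g|^{-2/3}g$. From
\[
\mathcal S\|g\|_{4/3}^{4/3}=(g,G_\theta g)\le\mathcal S\|g\|_{4/3}^2
\]
and $0<\|g\|_{4/3}\le1$ we get $\|g\|_{4/3}=1$. The function
$\phi=\mathcal S^{-3/2}u$ solves $\phi=G_\theta(|\phi|^2\phi)$ and has
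$\|\phi\|_4^4=\mathcal S^{-2}$.

For the decay, let $w=\min(\epsilon|n|,r)$ at the site $n$. Conjugation by $e^w$
changes $H$ by $O(\epsilon)$. For small $\epsilon$, the operator
$e^wG_\theta e^{-w}$ is therefore bounded on $L^2$, uniformly in $r$. Since
$|\phi|^2$ is uniformly small outside a finite set of sites,
$\|e^w\phi\|_2\le\text{const}+\frac12\|e^w\phi\|_2$. We let $r\to\infty$.
Equation~\eqref{e:model} then gives exponential decay uniformly in $z$.

Finally, $G_{\theta'}=e^{i\nu z}(G_\theta^{-1}+\nu)^{-1}e^{-i\nu z}$ with
$\nu=(\theta'-\theta)/T$. The trial function $e^{i\nu z}|\phi|^2\phi$ gives
$\mathcal S(\theta')\ge(2D(\theta))^{-3/2}[2D(\theta)-\nu TP_\theta+O(\nu^2)]$,
which is~\eqref{e:upper}.
\end{proof}

\subsection{Stability}

In the rest of this section we assume
\begin{equation}\label{e:band}
\spec U\subset\{e^{i\alpha}:|\alpha|\le\beta\},\qquad 0\le\beta<\pi/2 .
\end{equation}
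Any band of angular width less than $\pi$ can be centered in this way by adding
a constant to $H$. We define the threshold
\[
P_0=\inf_{\beta<\theta<\pi-\beta}\frac{D(\theta)}{\theta-\beta},
\]
which is estimated in Section~\ref{s:threshold}.

\begin{theorem}\label{t:main}
For every $P$ with $P_0<P<(\pi-2\beta)/T$, equation~\eqref{e:model} has an
exponentially localized, spectrally stable breather of power $P$. Its phase
shift lies in $(\beta,\beta+PT]$.
\end{theorem}

The proof needs a bound on how far a potential can move the Floquet spectrum.
Let $U_V$ be the propagator of $H-V$ over $[0,T]$.

\begin{lemma}\label{l:arc}
Let $V=|\psi|^2$ with $\psi\in C([0,T];\ell^2)$, and let
$\beta<\theta<\pi-\beta$. If $\frac12\|V\|_2^2\le D(\theta)$, then
$\spec U_V\subset\{e^{i\alpha}:-\beta\le\alpha\le\theta\}$.
\end{lemma}

\begin{proof}
Let $0\le t<1$, and suppose $e^{i\theta}\in\spec U_{tV}$. As $U_{tV}-U$ is
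compact, $e^{i\theta}$ is an eigenvalue, so $u=G_\theta(tVu)$ for some $u\ne0$.
By H\"older's inequality,
\[
0<(Vu,u)=t(Vu,G_\theta Vu)\le t\mathcal S\|Vu\|_{4/3}^2
\le t\mathcal S\|V\|_2\,(Vu,u).
\]
This contradicts $\mathcal S\|V\|_2\le1$. Hence
$\mathcal R_t=(e^{i\theta}-U_{tV})^{-1}$ exists.

Let $\Gamma(t)$ be $\Gamma_\theta$ with $U_{tV}$ in place of $U$. Duhamel's
formula gives $\partial_tU_{tV}=iU_{tV}B_t$, where
$B_t=\int_0^TU_{tV}(z)^*V(z)U_{tV}(z)\,dz\ge0$. It follows that
$\partial_t\Gamma=\mathcal R_t^*B_t\mathcal R_t\ge0$, and so
$\Gamma(t)\ge\Gamma(0)\ge\frac12\cot\frac{\theta+\beta}2$. This is the assertion
for $tV$. Now let $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1: choice of the phase shift.} Since $P>P_0$, the function
$D(\theta)-P\theta$ is less than $-P\beta$ at some point of $(\beta,\pi-\beta)$.
Choose $\theta_1\in(\beta+PT,\pi-\beta)$ to the right of that point. As $D>0$,
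the function attains its minimum over $(\beta,\theta_1]$ at some $\theta$. Let
$\phi$ be a ground state for this $\theta$.

On $L^2$ we have $\|G_\theta\|\le T/(\theta-\beta)$, and pointwise
$|\phi|^2\le P_\theta$. Therefore $\theta-\beta\le P_\theta T$.
Inequality~\eqref{e:upper} with $\theta'<\theta$ gives $P_\theta\le P$. So
$\theta\le\beta+PT<\theta_1$, and~\eqref{e:upper} with $\theta'>\theta$ gives
$P_\theta=P$. For all $\theta'$ near $\theta$,
\begin{equation}\label{e:support}
D(\theta')\ge D(\theta)+P(\theta'-\theta).
\end{equation}

\emph{Step 2: a maximum principle for the phase.} Let $\psi$ be any solution
of~\eqref{e:model}, periodic or not, with $\psi(0)$ near $\phi_0$. Put
$V=|\psi|^2$, and define $\theta'$ by
$\frac12\|V\|_2^2=D(\theta)+P(\theta'-\theta)$. By~\eqref{e:support} and
Lemma~\ref{l:arc}, the spectrum of $U_V$ lies in the arc $[-\beta,\theta']$. This
arc is shorter than $\pi$, so the sector that it spans is convex. Since
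$\psi(T)=U_V\psi(0)$, the spectral theorem gives
$\arg\av{\psi(0),\psi(T)}\le\theta'$. In other words,
\begin{equation}\label{e:max}
\mathcal F(\psi(0)):=P\arg\av{\psi(0),\psi(T)}-\tfrac12\|\psi\|_4^4
\le P\theta-D(\theta)=\mathcal F(\phi_0).
\end{equation}

\emph{Step 3: the second variation.} Let $x$ belong to the $M$-invariant space
$\mathcal X=\{x:\re\av{\phi_0,x}=0\}$. Take $\psi(0)=\phi_0+\epsilon x$ and
$y(\epsilon)=e^{-i\theta}\psi(T)$, so that $y(0)=\phi_0$ and $y'(0)=Mx$. The
function $f(\epsilon)=\av{\phi_0+\epsilon x,y(\epsilon)}$ has $f(0)=P$, and
$f'(0)$ is purely imaginary. Hence
\[
P(\arg f)''(0)=\im f''(0)=2\im\av{x,Mx}+\im\av{\phi_0,y''(0)}.
\]
Equation~\eqref{e:model} gives
$\partial_z\im\av{\psi,\partial_\epsilon\psi}
=\partial_\epsilon\frac12\sum_n|\psi_n|^4$. Integrating over one period,
\[
\partial_\epsilon\tfrac12\|\psi\|_4^4=\im\av{y,y'}-\im\av{\phi_0,x}.
\]
The derivative of this at $\epsilon=0$ is $\im\av{\phi_0,y''(0)}$. The second
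variation of $\mathcal F$ is thus $2\im\av{x,Mx}$, and~\eqref{e:max} yields
\[
\mathcal Q(x):=-\im\av{x,Mx}\ge0\qquad(x\in\mathcal X).
\]
Since $M$ is symplectic, $\mathcal Q(Mx)=\mathcal Q(x)$.

\emph{Step 4: the spectrum.} An eigenvalue with $|\lambda|>1$ gives a nonzero,
finite-dimensional, real invariant space $\mathcal Y$ on which $M^{-n}\to0$. Let
$y\in\mathcal Y$. The conserved quantities $\re\av{\phi_0,y}$ and
$\mathcal Q(y)$ must vanish. The bilinear form of $\mathcal Q$ is
$-\frac12\im\av{x,(M-M^{-1})y}$, and by the Cauchy--Schwarz inequality it
vanishes for all $x\in\mathcal X$. So $(M-M^{-1})y$ is a real multiple of
$i\phi_0$. This vector is fixed by $M$ and lies in $\mathcal Y$, hence it is
zero. Then $M^2y=y$, which forces $y=0$, a contradiction.
\end{proof}

Steps 2--4 use only~\eqref{e:support} and $\beta<\theta<\pi-\beta$. In this
range, a ground state is therefore stable whenever $D$ lies locally above a line
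through $(\theta,D(\theta))$. Along a smooth branch of ground states $D'=P$, so
this is a Floquet version of the Vakhitov--Kolokolov condition $dP/d\theta>0$.

\subsection{The threshold and the smooth square lattice}\label{s:threshold}

Let $g(z)$ be unit vectors with $\|g(z)\|_{\ell^1}\le L$. Suppose that any two of
the vectors $U(z)^*g(z)$, $0\le z\le T$, are within a distance $\eta$. Their
inner products then have real part at least $1-\eta^2/2$, and imaginary part at
most $\eta$ in modulus. H\"older's inequality gives
$\|g\|_{4/3}^2\le T^{3/2}L$. Using $g$ as a trial function with the
kernel~\eqref{e:green}, we obtain, for $\beta<\theta<\pi-\beta$,
\begin{equation}\label{e:trial}
TD(\theta)\le2L^2\Big[\Big(1-\frac{\eta^2}2\Big)\cot\frac{\theta+\beta}2-\eta\Big]^{-2}
\end{equation}
whenever the bracket is positive. One may always take for $g$ the linear
solution launched at one site, for which $\eta=0$. Then $P_0=0$ for a flat band.
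For $0<\beta<\pi/4$, the choice $\theta=3\beta$ gives
$P_0T\le L^2\tan^2(2\beta)/\beta$.

\begin{corollary}\label{c:smooth}
Take the smooth couplings~\eqref{e:smooth} with $T=2\pi$, $C=1$ and
$\kappa\ge10$. For every $P\in[0.11,0.47]$ there is an exponentially localized,
spectrally stable breather of power $P$ on $\Z^2$.
\end{corollary}

\begin{proof}
Let $H_0$ and $U_0(z)$ belong to the step couplings with the same $T$ and $C$.
Each step acts as $-iA_j$, and $U_0(T)=A_4A_3A_2A_1=1$. With indices modulo $4$,
we have $H-H_0=\Xi'$, where
\[
\Xi(z)=\frac1{2\kappa}\sum_{l\in\Z}\ln\big(1+e^{-2\kappa|z-lT/4|}\big)(A_{l+1}-A_l).
\]
This function is periodic, $\|\Xi\|\le0.07$, and
$\int_0^T\|\Xi\|\,dz\le\pi^2/(3\kappa^2)<0.033$. The derivative of
$U(z)^*e^{-i\Xi}U_0(z)$ is
\[
iU(z)^*\int_0^1\Big([H,e^{-it\Xi}]e^{-i(1-t)\Xi}
+e^{-it\Xi}[H_0,e^{-i(1-t)\Xi}]\Big)dt\;U_0(z).
\]
Its norm is at most $2\|\Xi\|$, because $\|H\|,\|H_0\|\le1$. Hence
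$\|U-1\|\le0.066$, and we may take $\beta=0.07$. For $g$ we take the evolution of
a single site under $U_0(z)$. It has $L=\sqrt2$ and
$\eta\le0.066+2(0.07)<0.21$. At $\theta=0.21$, \eqref{e:trial} gives $TD<0.089$,
so $P_0<0.11$. Also $(\pi-2\beta)/T>0.47$.
\end{proof}

\section{Fundamental breather for step couplings}\label{s:exact}

Let $K=K(k)$ and $E=E(k)$ be the complete elliptic integrals of modulus
$k\in(0,1)$. We take the square lattice with step couplings, and we set
\begin{equation}\label{e:par}
\frac{CT}4=K,\qquad P=4Ck,\qquad \delta=K-\frac\pi2,\qquad
\vartheta=3kK,\qquad s=2k\frac{d(kK)}{dk}=\frac{2kE}{1-k^2}.
\end{equation}
The first two relations are the known condition for complete transfer in a
nonlinear coupler~\cite{Jensen,CM}. Existence in the next theorem follows
directly from this condition, and our contribution is the stability statement.

\begin{theorem}\label{t:exact}
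Under~\eqref{e:par}, the power $P$ launched at one site generates a breather
supported on a unit square, with phase shift $\theta=12kK=3PT/4$. It is
spectrally stable on $\Z^2$ for all $0<\theta\le\pi$. At $\theta=6\pi/5$ it has
a multiplier with $|\lambda|>1.2$.
\end{theorem}

Each $\theta>0$ occurs for exactly one $k$. For $T=2\pi$, the stable range in
the theorem has $1<C<1.007$. The proof occupies the rest of this section.

\subsection{The solution and its monodromy}

During one step the lattice splits into dimers
$ia'=Cb-|a|^2a$, $ib'=Ca-|b|^2b$. For a dimer of power $P$, put
$X+iY=2\bar ab/P$, $Z=(|a|^2-|b|^2)/P$ and $u=2Cz$. Then
\[
X_u=2kZY,\qquad Y_u=-Z-2kZX,\qquad Z_u=Y,
\]
and $X-kZ^2$ is conserved. If $b(0)=0$, then $Z=\cn(u,k)$ and $X=-k(1-Z^2)$. The
transfer is complete at the end of the step, $u=2K$. The phase of $b$ starts at
$\arg a(0)-\pi/2$ and has the $z$-derivative $P(3-Z)/4$. Since $Z$ has mean
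zero, $b(T/4)=-ie^{i\vartheta}a(0)$. Four steps give the breather, with
$\theta=4\vartheta$.

Next we perturb the dimer at fixed power, with $w=b/a=(\xi+i\eta)/2$ small at
$u=0$. To first order, $Z_{uu}=-(1-2k^2+2k\xi)Z-2k^2Z^3$, so that
\[
Z=\cn\big(\Omega(u-\eta),k/\Omega\big),\qquad\Omega=1+k\xi .
\]
The minimum $Z=-1$, where $Z_{uu}=1$ to leading order, is reached at
$u=2K+\eta-s\xi$. At $u=2K$ we therefore have $X=\xi$ and $Y=s\xi-\eta$. The
final ratio $a/b=(X-iY)/2$ is thus obtained from $w$ by the shear
\begin{equation}\label{e:shear}
\Sigma w=w-is\re w .
\end{equation}

We now move with the light. The exchanges $A_1,\dots,A_4$ carry each site around
a unit square, and every square is used by exactly one site. We label the
amplitudes by these squares $p\in\Z^2$ and remove a factor $-i$ in each step. In
step $j$ the square $p$ is paired with $p+(-1)^{p_1+p_2}d_j$, where
$d_1,\dots,d_4$ point south, east, north and west. Let $B_j$ exchange these
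pairs. As $e^{-iKA_j}=-iA_je^{-i\delta A_j}$, the linear step becomes
$e^{-i\delta B_j}$. The breather stays at $p=0$.

We restrict $M$ to perturbations that keep the power fixed, and we factor out
$i\phi_0$. This removes two multipliers equal to $1$. What remains is
$M_{\rm r}=M_4M_3M_2M_1$ on $\ell^2(\Z^2\setminus\{0\})$, where
\[
M_j=e^{-i\delta B_j'}M_j^0 .
\]
Here $B_j'$ is $B_j$ with the pair $\{0,d_j\}$ deleted. The map $M_j^0$ acts as
$\Sigma$ at $d_j$ and as $e^{-i\vartheta}$ elsewhere.

\subsection{Phase shifts below $\pi$}\label{s:below}

We use the following form of Krein's argument. Let $\widetilde M$ be symplectic
and $\Delta$ unitary, with $\|\widetilde M-\Delta\|\le\varepsilon$. The
complexification of $\Delta$ is $\Delta\oplus\bar\Delta$, acting on pairs
$(u,v)$. That of $\widetilde M$ preserves $\|u\|^2-\|v\|^2$. An eigenvector with
$|\lambda|>1$ therefore has $\|u\|=\|v\|$, which implies
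\begin{equation}\label{e:krein}
\dist(\lambda,\spec\Delta)^2+\dist(\lambda,\spec\bar\Delta)^2\le2\varepsilon^2 .
\end{equation}
In particular, the two spectra must come within $2\varepsilon$ of each other.

Let $\theta\le\pi$. Then $k<1/6$, $\delta\le0.4k^2\le0.0142\vartheta$ and
$s\le0.686\vartheta$. Under the maps $M_j^0$, each neighbor $d_j$ undergoes one
shear and three rotations per period. With $\alpha=3\vartheta/2$, and in the
coordinates $(\re w,\im w)$, its one-period map is conjugate to
\begin{equation}\label{e:N}
N=e^{-i\alpha}\Sigma e^{-i\alpha}=\begin{pmatrix}n_0&n_1\\-n_2&n_0\end{pmatrix},\qquad
\begin{aligned}
n_0&=\cos3\vartheta-\tfrac s2\sin3\vartheta,\\
n_1&=(1-\tfrac s2\tan\alpha)\sin3\vartheta,\\
n_2&=(1+\tfrac s2\cot\alpha)\sin3\vartheta .
\end{aligned}
\end{equation}
Here $\frac s2\tan\alpha\le0.651$ and $\frac s2\cot\alpha\le0.229$. Let
$\Lambda=\mathrm{diag}(\ell,\ell^{-1})$ with $\ell^4=|n_1/n_2|$. Then
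$\|\Lambda^{\pm1}\|\le1.38$, and $\Lambda^{-1}N\Lambda$ is a rotation
$e^{-i\nu}$ with
\[
\cos\nu=n_0,\qquad\sin\nu=\sqrt{n_1n_2}\ge0.59\sin3\vartheta\ge0.53\vartheta .
\]

At each neighbor we substitute $w=e^{i(\alpha-l\vartheta)}\Lambda\tilde w$, where
$l\in\{0,1,2,3\}$ counts the steps since its last shear. This periodic,
symplectic substitution makes every $M_j^0$ a diagonal unitary operator. The
product $\Delta$ of these operators has the entries $e^{-i\nu}$ at the four
neighbors and $e^{-i\theta}$ elsewhere. No two neighbors are paired with each
other, so the transformed generators $-i\delta B_j'$ have norm at most
$1.38\delta$. Hence~\eqref{e:krein} holds with
\[
\varepsilon=e^{5.52\delta}-1\le0.081\vartheta<0.064 .
\]
Since $\sin\nu>2\varepsilon$, the nearest points in~\eqref{e:krein} can only be
$e^{-i\theta}$ and $e^{i\theta}$. An unstable eigenvalue thus requires
$\sin\theta\le\varepsilon$, and consequently
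\begin{equation}\label{e:window}
\pi-0.065\le\theta\le\pi,\qquad|\lambda-e^{\mp i\theta}|\le0.091 .
\end{equation}
This proves stability for $\theta<\pi-0.065$.

Formula~\eqref{e:N} also accounts for the four isolated modes found
in~\cite{Parker}. At $\theta=\pi$ we have $k\approx0.1655$ and $s\approx0.531$,
so $e^{\pm2i\nu}\approx0.60\mp0.80i$. The multiplier reported there, over two
periods and for smooth couplings, is $0.5953+0.8035i$.

\subsection{The band collision at $\theta=\pi$}

In the window~\eqref{e:window} the two bands of continuous spectrum can overlap,
and we need the exact eigenvalue equation. Put $\tau=\tan(\vartheta/2)$. In this
window,
\begin{equation}\label{e:numbers}
0.162<k<0.1656,\qquad0.0104<\tfrac12\sin2\delta<\delta<0.011,\qquad
s<0.54,\qquad0.404<\tau<0.415 .
\end{equation}

Let $R$ be the quarter turn about $p=0$ that takes $d_{j+1}$ to $d_j$. Then
$M_{j+1}=R^{-1}M_jR$, and so $M_{\rm r}=(RM_1)^4$. An unstable $\lambda$ is
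therefore the fourth power of an eigenvalue $\mu$ of $RM_1$.

Let $e$ be the unit vector at $d_1$, let $\Pi$ project onto its orthogonal
complement, and put $O=Re^{-i\delta B_1'}$. For $|\zeta|<1$ and $y\in\mathbb C$,
the equation
\begin{equation}\label{e:F}
u=\zeta O(\Pi u+ye)
\end{equation}
has a unique solution. We write $u_{d_1}=F(\zeta)y$. Since $O$ is unitary,
$|F(\zeta)|\le|\zeta|$. The sign change $(-1)^{p_1+p_2}$ conjugates $O$ to
$\bar O$, so $\bar O$ has the same function $F$.

Let $(u,v)$ be an eigenvector for $\mu$. The complexified shear sends its values
at $d_1$ to
\[
\tilde u=u_{d_1}-\tfrac{is}2(u_{d_1}+v_{d_1}),\qquad
\tilde v=v_{d_1}+\tfrac{is}2(u_{d_1}+v_{d_1}).
\]
Put $\zeta_\pm=e^{\mp i\vartheta}/\mu$ and $f_\pm=e^{\pm i\vartheta}F(\zeta_\pm)$.
Then $u$ solves~\eqref{e:F} with $\zeta=\zeta_+$ and $y=e^{i\vartheta}\tilde u$,
and $v$ solves the corresponding equation for $\bar O$. So $u_{d_1}=f_+\tilde u$
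and $v_{d_1}=f_-\tilde v$, and these two values are not both zero. The
determinant of this system must vanish:
\[
(1-f_+)(1-f_-)+\tfrac{is}2(f_+-f_-)=0 .
\]
In terms of $\Psi=i(1-F)/(1+F)$, this reads
\begin{equation}\label{e:scalar}
\frac1{\tau+\Psi(\zeta_+)}+\frac1{\tau-\Psi(\zeta_-)}=\frac{4/s+2\tau}{1+\tau^2}.
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{l:psi}
Let $\delta$ satisfy~\eqref{e:numbers}, and let $|\zeta|<1$ and
$|\zeta^4-1|\le0.091$. Then either $|\Psi(\zeta)|\le0.11$ or
$|\re\Psi(\zeta)|\le\frac12|\Psi(\zeta)|$.
\end{lemma}

By~\eqref{e:window}, the lemma applies to both $\zeta_\pm$. Either alternative
gives $|\tau\pm\Psi|>0.29$, so the left side of~\eqref{e:scalar} has modulus less
than $6.9$. By~\eqref{e:numbers}, the right side exceeds $7$. There is thus no
unstable eigenvalue for any $\theta\le\pi$.

\subsection{Larger phase shifts}

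At $\theta=6\pi/5$ we have, to the digits shown, $k=0.198$, $\delta=0.0157$,
$s=0.641$ and $(n_0,n_1,n_2)=(-1.050,-0.316,0.325)$. Now
$\|\Lambda^{\pm1}\|<1.007$, and $\Lambda^{-1}N\Lambda$ is symmetric, with
eigenvalues $-1.37$ and $-0.73$. We make the substitution of
Section~\ref{s:below}. The product $\Delta$ is then normal, and its spectrum
consists of these two numbers and $e^{\pm i\theta}$.

Within one period, every product of consecutive transformed maps $M_j^0$ has
norm at most $1.38$. Each transformed factor $e^{-i\delta B_j'}$ is within
$0.017$ of the identity. Expanding the product, we get
\[
\|\widetilde M-\Delta\|\le1.38\big[(1+1.38\cdot0.017)^4-1\big]<0.14 .
\]
The circle of radius $0.15$ about the lowest eigenvalue of $\Delta$ therefore
stays in the resolvent set along the segment from $\Delta$ to $\widetilde M$. It
encloses multipliers with $|\lambda|>1.2$. This completes the proof of
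Theorem~\ref{t:exact}. \qed

Two comparisons with~\cite{Parker} are worth making. First, a vanishing phase
shift is ruled out there because it resonates with the linear band. For step
couplings it does occur: the breather with $\theta=2\pi$ ($C\approx1.028$ for
$T=2\pi$) is $T$-periodic. Second, real unstable multipliers are reported there
for $\theta=\pi/3$ and $\pi/4$, with smooth couplings and $C=1$.
Theorem~\ref{t:exact} shows that they are absent for step couplings at the
values of $C$ in~\eqref{e:par}, which are within $10^{-3}$ of $1$.

\section{Two-site breathers}\label{s:two}

In the undriven lattice at weak coupling, one of the two relative signs of an
adjacent pair is always unstable~\cite{PKF}. The same pattern was found
in~\cite{Parker} at $\theta=\pi$. It does not extend to all powers.

\begin{theorem}\label{t:two}
Take step couplings and assume~\eqref{e:par}. Launch the amplitudes $\sqrt P$
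and $\pm\sqrt P$ at the two ends of a bond of $A_1$. The result is a breather with
phase shift $13kK\mp\delta$. For all sufficiently small $k$ it is spectrally
stable for both signs.
\end{theorem}

\begin{proof}
The occupied squares are $0$ and $d_1$. In the first step they form a stationary
state of their common dimer, and both gain the phase $4kK\mp\delta$. In each of
the other three steps both have empty partners and gain $3kK$. This gives the
breather.

For stability, we divide the amplitudes by $\sqrt P$ and expand in $k$. We have
$\delta=O(k^2)$ and $PT/4=2\pi k+O(k^3)$. The average of $|a|^4+|b|^4$ over a
complete linear exchange is $\frac34(|a|^2+|b|^2)^2-(\re\bar ab)^2$. In the
moving labels, one step therefore acts on each pair by
\[
a\mapsto a+2\pi ik\big[\tfrac34(|a|^2+|b|^2)a-\tfrac12\re(\bar ab)\,b\big]+O(k^2),
\]
and symmetrically on $b$. The remainder is $O(k^2)$ in $C^1$ on bounded sets.

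We linearize, add the four steps, and remove the total power and the common
phase as before. The result is $M_{\rm r}=1+\pi k\mathcal L+O(k^2)$ in operator
norm, where $\mathcal L$ is block diagonal. With $w=x+iy$, its blocks are
\[
\begin{array}{ll}
(x,y)\mapsto(-2y,\,11x)&\text{for the relative mode }a=1+w,\ b=\pm(1-w),\\
(x,y)\mapsto(5y,\,-6x)&\text{at the six adjacent squares},\\
(x,y)\mapsto\tfrac{13}2(y,\,-x)&\text{at all other squares}.
\end{array}
\]
After a fixed symplectic scaling of each block, $M_{\rm r}$ is within $O(k^2)$
of a diagonal unitary $\Delta$ with the entries $e^{i\sqrt{22}\pi k}$,
$e^{-i\sqrt{30}\pi k}$ and $e^{-13i\pi k/2}$. The distance between $\spec\Delta$
and $\spec\bar\Delta$ is at least a constant times $k$. So~\eqref{e:krein} cannot
hold for small $k$.
\end{proof}

\section{Conclusions \& Future Challenges}\label{s:end}

We have shown that ground states of prescribed power in a driven Kerr lattice
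are spectrally stable when $P_0<P<(\pi-2\beta)/T$. The role of the energy is
taken by the functional~\eqref{e:max}, whose second variation at fixed power is
conserved by the monodromy. For the square lattice with step couplings we have
proved stability of the fundamental breather up to and including the band
collision at $\theta=\pi$, and we have found an instability beyond it.

Several questions remain. At $\theta=\pi$ our proof needs step couplings and the
value of $C$ in~\eqref{e:par}; the smooth couplings are not covered at that phase
shift. We have not shown that ground states are unique, or that the breathers of
Theorem~\ref{t:exact} are ground states. Finally, all our results concern the
spectrum. Harmonics of the internal modes may resonate with the continuous
spectrum, and nonlinear stability over long distances is open.

\appendix

\section{The first-return function near the bands}

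We prove Lemma~\ref{l:psi}. Write $\zeta=e^{i\omega}$. Then $\im\omega>0$, and we
may assume $|\omega-l\pi/2|\le0.024$ for some $l\in\{0,1,2,3\}$. We use the
notation
\[
c=\cos\delta,\quad\sigma=\sin\delta,\quad h=c\sigma,\quad\gamma=\cos\omega,\quad
S=\sin2\omega,\quad m_0=\cot(\omega/2).
\]
Note that $S$ is not real and $|S|\le0.0481$.

\subsection{An exact formula}

Let $O_0=Re^{-i\delta B_1}$ act on all of $\ell^2(\Z^2)$, and let $e_0$ be the
unit vector at the origin. Put $u=(1-\zeta O_0)^{-1}e_0$, and define $m$ by
$2u_0-1=im$. At the origin, $u_0=1+\zeta(cu_0-i\sigma u_{d_1})$. Away from the
origin, $u$ solves~\eqref{e:F} with $y=cu_{d_1}-i\sigma u_0$. Eliminating
$u_{d_1}$, we find
\begin{equation}\label{e:psim}
F=\frac{u_0-1-c\zeta u_0}{c(u_0-1)-\zeta u_0},\qquad
\Psi=\frac{1-c}{1+c}\,\frac{mm_0+1}{m-m_0}.
\end{equation}

In Fourier variables, $B_j$ is the off-diagonal $2\times2$ matrix with entries
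$e^{\pm ix_j}$, where $x_3=-x_1$ and $x_4=-x_2$. Let $\rho_n$ be half the trace
of $e^{-i\delta B_n}\cdots e^{-i\delta B_1}$, continued to $n<0$ by the backward
evolution. Since $R$ fixes $e_0$, we have $u_0=\sum_{n\ge0}\av{\rho_n}\zeta^n$.
From here on, brackets denote averages over angles. With
$t=h(\cos x_1+\cos x_2)$, multiplication of the matrices gives
\begin{gather*}
\rho_0=1,\qquad\rho_{\pm1}=c,\qquad\rho_{\pm2}=c^2-\sigma^2\cos(x_1-x_2),\qquad
\rho_{\pm4}=1-2t^2,\\
\rho_3=c^3-c\sigma^2(2\cos x_1\cos x_2+\cos2x_1),
\end{gather*}
and $\rho_{-3}$ is $\rho_3$ with $x_1$ and $x_2$ exchanged. In averages against
functions of $t$, symmetry lets us replace $\rho_{\pm2}$ by
$\tilde\rho_2=c^2-\sigma^2\cos x_1\cos x_2$, and $\rho_{\pm3}$ by
$\tilde\rho_3=c-t^2/c$. The Cayley--Hamilton theorem gives
$\rho_{n+4}+\rho_{n-4}=2\rho_4\rho_n$. Summing the series with this recurrence,
\begin{align*}
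m&=\Big\langle\frac{\sin4\omega+2c\sin3\omega+2\tilde\rho_2\sin2\omega
+2\tilde\rho_3\sin\omega}{2(S^2-t^2)}\Big\rangle\\
&=\frac{\sin\omega}c+\Big\langle\Big[\frac{2\gamma}c(\gamma^2+c\gamma-\sigma^2)
-\sigma^2(1+\cos x_1\cos x_2)\Big]\frac S{S^2-t^2}\Big\rangle .
\end{align*}

Put $x_{1,2}=\xi\pm\eta$. Then $t=2h\cos\xi\cos\eta$, and
$1+\cos x_1\cos x_2=\cos^2\xi+\cos^2\eta$ may be replaced by $2\cos^2\xi$. The
average of $S/(S^2-t^2)$ over $\eta$ is $1/r$, where
$r=(S^2-4h^2\cos^2\xi)^{1/2}$ lies in the same closed quadrant as $S$. Hence
\begin{equation}\label{e:m}
m=\frac{\sin\omega}c+\frac1{2c^2}
\Big[\av r+4\gamma(\gamma+c)(\gamma^2-\sigma^2)I_0\Big],\qquad I_0=\av{1/r}.
\end{equation}

A second form will be useful. Let
\[
I_c=\Big\langle\frac{4\cos^2\xi}{S+r}\Big\rangle,\qquad
I_s=\Big\langle\frac{4\sin^2\xi}{S+r}\Big\rangle,\qquad
I=(c+\gamma)I_c+\gamma I_s .
\]
Then $\av r=S-h^2I_c$. Averaging the $\xi$-derivative of the smooth function
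$(S-r)\tan\xi$ gives $(S^2-4h^2)I_0=S-h^2(2I_c+I_s)$. Also
$S^2-4h^2=4(c^2-\gamma^2)(\gamma^2-\sigma^2)$. With these identities,
\eqref{e:m} and~\eqref{e:psim} become
\begin{equation}\label{e:psiI}
m=\frac{\sin\omega-\sigma^2I/2}{c-\gamma},\qquad
\Psi=\frac{2-(1-c)m_0I}{2m_0-(1+c)I}.
\end{equation}

\subsection{The cases $l=1,2,3$}

A function $f$ with values in one quadrant satisfies
$|\av f|\ge\av{|f|}/\sqrt2$. As $|r|\le0.053$, this gives
\[
|I_0|\ge13.3,\qquad|I_c|,\,|I_s|\ge13.9 .
\]
Since $|S+r|\ge\max(|S|,2h|\cos\xi|)$, we also have $|I_s|\le2/|S|$ and
$|I_c|\le2/h$.

For $l=1,3$ we have $|c+\gamma|\ge0.975$ and
$|\gamma I_s|\le1/|\sin\omega|\le1.01$. For $l=2$ we have $|\gamma|\ge0.999$ and
$|(c+\gamma)I_c|\le0.08$. In all three cases $|I|\ge12.5$ and $|m_0|\le1.03$.
Formula~\eqref{e:psiI} then gives $|\Psi|<0.09$.

\subsection{The case $l=0$}

Here $|\gamma-1|\le3\cdot10^{-4}$. From~\eqref{e:m} and the bound on $I_0$ we get
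$|m/(4I_0)-1|\le0.0021$. From $1/m_0=S/(2\gamma(1+\gamma))$ we get
$|4/(Sm_0)-1|\le0.0005$. Inserting these in~\eqref{e:psim},
\begin{equation}\label{e:psi0}
\Psi=\frac{h^2(1+\eta_1)}{S-(1+\eta_2)/I_0},\qquad
|\eta_1|\le0.002,\quad|\eta_2|\le0.003 .
\end{equation}

Write $S/h=q+1/q$ with $|q|<1$, and put $w=q^2$. Since $|S/h|\le4.63$, we have
$|q|\ge0.2$. The factorization $(qr/h)^2=(1-we^{2i\xi})(1-we^{-2i\xi})$ and the
binomial series give
\[
hI_0=q\mathcal H,\qquad\mathcal H=\sum_{n\ge0}a_nw^{2n},\qquad
a_n=16^{-n}\binom{2n}n^2 .
\]
The $a_n$ are the return probabilities of the simple random walk on $\Z^2$. By
the renewal equation, $1/\mathcal H=1-\sum_{n\ge1}b_nw^{2n}$, where $b_n\ge0$,
$\sum b_n\le1$ and $b_1=1/4$. In particular $|1/(q\mathcal H)|\le5.01$. Define
\[
\mathcal N=\frac Sh-\frac1{hI_0}=q\Big(1+\sum_{n\ge1}b_nw^{2n-1}\Big).
\]
If $|\mathcal N|\ge0.12$, then~\eqref{e:psi0} gives $|\Psi|\le0.11$, as required.

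Suppose instead that $|\mathcal N|<0.12$. As $|\mathcal N|\ge|q|(1-|q|^2)$, we
have $|q|>0.93$, and so $|\mathcal N/q|<0.13$. As
$\re(\mathcal N/q)\ge(1+\re w)/4$, it follows that $\re w<0$. Next,
\[
(1-w)\,\mathcal H\,\mathcal N/q=1-\sum_{n\ge1}(a_{n-1}-a_n)w^{2n-1}.
\]
The coefficients $a_{n-1}-a_n$ are positive and sum to $1$, and the first is
$3/4$. The real part of the right side is thus at least
$\frac34(1-\re w)\ge0.53\,|1-w|$. We conclude that $|\mathcal H|>4$.

Wallis' inequalities $1/(\pi(n+\frac12))<a_n<1/(\pi n)$ imply
\[
\big|\mathcal H-1+\pi^{-1}\log(1-w^2)\big|\le\pi/12<0.27 .
\]
Therefore $|\im\mathcal H|<0.77$, and $|\mathcal H|>4$ forces
$|1+w|\le|1-w^2|<2.2\cdot10^{-4}$. The same estimate then gives
$|(1+w)\mathcal H|\le0.001$. Formula~\eqref{e:psi0} can be written as
\[
\Psi=-hq\mathcal H\,\frac{1+\eta_1}{1+\eta_2-(1+w)\mathcal H}.
\]
The fraction is within $0.007$ of $1$, and $q$ is within $0.001$ of $i$ or $-i$.
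Hence $|\re\Psi|\le(0.77/4+0.01)|\Psi|<\frac12|\Psi|$. \qed

\end{document}
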